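# Tensor products of the Virasoro modules ℂ[s,t]: a short proof of irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Su proved that $\bigotimes_i\Phi(\lambda_i,\alpha_i,h_i)\otimes V$ is an irreducible Virasoro module when the factors are irreducible, the $\lambda_i$ are distinct, and every $L_k$ with $k$ large is locally finite on $V$. We give a short, self-contained proof. In the generating series of the action, each $\Phi$ contributes a pole, while $V$ contributes an entire function. This separates the factors. One product formula then shows that every submodule is stable under the Weyl algebra. No structure theory of $V$ is used, and $V$ need not be irreducible.

## 1. The theorem and earlier work

The Virasoro algebra $\mathrm{Vir}$ has basis $L_m$ ($m\in\mathbb Z$) and a central element $C$, with
$$[L_m,L_n]=(n-m)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}C .$$
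For $r\ge0$ put $\mathrm{Vir}_{>r}=\operatorname{span}\{L_m:m>r\}$.

Let $\lambda\in\mathbb C^*$, $\alpha\in\mathbb C$, $h\in\mathbb C[t]$, and $g=(h(t)-h(\alpha))/(t-\alpha)$. For $z\in\mathbb C$ define operators on $\mathbb C[s,t]$ by
$$\tau^zf(s,t)=f(s-z,t),\qquad F=g-\partial_t,$$
$$Q(z)=s+z\big(tF+h(\alpha)\big)-z^2\alpha F,\qquad P(z)=Q(z)\tau^z .$$
The module $\Phi(\lambda,\alpha,h)$ is $\mathbb C[s,t]$ with $L_m=\lambda^mP(m)$ and $C=0$. This is the defining formula of [HS] for $b=-1$, collected in powers of $m$. No other value of their parameter $b$ gives an irreducible Virasoro module (Proposition 4).

Fix $n\geq 1$ and
$$T=\bigotimes_{i=1}^n\Phi(\lambda_i,\alpha_i,h_i),\qquad \lambda_i\in\mathbb C^*\text{ distinct},\quad \alpha_i\ne0,\quad \deg h_i=1 .$$
Thus $F_i=\eta_i-\partial_{t_i}$, where $\eta_i\ne0$ is the leading coefficient of $h_i$.

**Theorem 1.** *Let $V$ be a $\mathrm{Vir}$-module on which at least one $L_k$, $k\ge1$, is locally finite. Let $\mathfrak g$ be $\mathrm{Vir}$ or $\mathrm{Vir}_{>r}$. The $\mathfrak g$-submodules of $T\otimes V$ are exactly the spaces $T\otimes V_0$, where $V_0$ is a $\mathfrak g$-submodule of $V$.*

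Taking $V$ irreducible, and in particular $V=\mathbb C$, gives all three parts of the main theorem of Han and Su.

**Corollary** ([HS, Theorem 4.4]). *The module $T$ is irreducible over $\mathrm{Vir}$ and over every $\mathrm{Vir}_{>r}$. If $V$ is irreducible and all $L_k$ with $k$ large are locally finite on $V$, then $T\otimes V$ is irreducible over $\mathrm{Vir}$.*

### Earlier proofs

Chen and Guo [CG] determined when a single $\Phi$ is irreducible. Guo, Liu and Wang [GLW] treated $\Phi\otimes V$. Several factors were treated by Han and Su [HS] and by Liu, Guo and Wang [LGW]. These last two proofs, the shortest I know, follow the method of Tan and Zhao [TZ] and have three stages.

1. They invoke a theorem of Mazorchuk and Zhao [MZ] to show that $V$ is *smooth*: each vector is killed by all $L_m$ with $m$ large. The proof of this in [MZ, §2] uses a double induction on PBW monomials, a theorem of Batra and Mazorchuk, and an analysis of ideals of finite codimension.
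2. They separate the factors with a generalized Vandermonde lemma.
3. They lower multidegrees until a vector $1\otimes\dots\otimes1\otimes v$ is reached. They then show that this vector generates, using either the irreducibility of each factor or a second induction.

Ondrus and Wiesner [OW] treat related tensor products of induced modules by leading terms in a PBW basis. Lu and Zhao [LZ1, Theorem 7] give a general criterion based on Jacobson density. It can be applied here once one knows that $V$ is smooth and that $T$ is irreducible over every $\mathrm{Vir}_{>r}$.

### What is new

The contribution is the proof in Section 2, which quotes no result of representation theory.

* **Stage 1 is removed.** We never prove that $L_mv$ vanishes for large $m$. It is enough that it decays faster than any exponential, and this follows from one commutation relation. Stage 2 becomes the fact that an entire function has no poles.
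* **Stage 3 is replaced by one identity,** formula (3) below. There is no monomial order and no induction on degrees or on $n$. The irreducibility of the individual factors is a consequence of the proof.

The commutation relation is also used in [MZ], to bound a dimension. Here we use the size of its coefficient. Products $L_{l-m}L_m$, viewed as functions of $m$, are a familiar tool from [LLZ] and [BF], and (3) is in that spirit. For irreducible $V$, one locally finite $L_k$ is already known to imply smoothness [MNTZ], so Theorem 1 goes beyond known statements only for reducible $V$.

Section 3 derives the isomorphism results of [HS] from the same formulas. The appendix treats the results of [HS] on a single module. Neither is needed for Theorem 1.

## 2. Proof of Theorem 1

Call a sequence $(y_m)_{m\ge0}$ in a complex vector space $Y$ *entire* if $\sum_m\varphi(y_m)x^m$ is an entire function of $x$ for every linear form $\varphi$ on $Y$. This property is preserved by sums, linear maps, shifts of the index, and changes of finitely many terms.

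**Lemma 1.** *If $L_k$ is locally finite on $V$ for some $k\ge1$, then for each $v\in V$ the sequence $(L_mv)_{m\ge0}$ is entire and spans a finite-dimensional space.*

*Proof.* Choose finite-dimensional $L_k$-stable subspaces $E\ni v$ and $E'\supseteq L_{k+1}E+\dots+L_{2k}E$. For $m>k$ we have
$$L_{m+k}=\frac{L_kL_m-L_mL_k}{m-k}. \tag{1}$$
Hence $L_mE\subseteq E'$ for all $m>k$. Fix norms on $E$ and $E'$. By (1),
$$\big\|L_{m+k}|_E\big\|\le \frac{c}{m-k}\,\big\|L_m|_E\big\|$$
with $c$ independent of $m$. The ratio test, applied in each residue class modulo $k$, shows that $\sum_{m>k}\|L_m|_E\|R^m$ converges for every $R>0$. ∎

**Lemma 2.** *Let $\lambda_1,\dots,\lambda_n\in\mathbb C^*$ be distinct and let $p_1,\dots,p_n\in Y[z]$. If the sequence $\sum_i\lambda_i^mp_i(m)$ is entire, then every $p_i$ is zero.*

*Proof.* Applying linear forms, we may assume $Y=\mathbb C$. Write $p_i(z)=\sum_jc_{ij}\binom{z+j}{j}$. The generating function of the sequence is $\sum_{i,j}c_{ij}(1-\lambda_ix)^{-j-1}$. It has a pole at $1/\lambda_i$ unless $p_i=0$. ∎

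*Proof of Theorem 1.* Each $T\otimes V_0$ is clearly a submodule. For the converse, regard $X=T\otimes V$ as the space of polynomials in $s_1,t_1,\dots,s_n,t_n$ with coefficients in $V$. On $X$,
$$L_m=\sum_{i=1}^n\lambda_i^mP_i(m)+1\otimes L_m. \tag{2}$$
For $w\in X$, the vector $P_i(z)w$ is a polynomial in $z$, and the sequence $(1\otimes L_m)w$ is entire by Lemma 1.

Let $M\subseteq X$ be a $\mathfrak g$-submodule, and let $\mathcal R$ be the algebra of all operators on $X$ that preserve $M$. If a polynomial with coefficients in $X$ takes all its values in $M$, then its coefficients lie in $M$, as one sees in $X/M$. We call this *taking coefficients*.

**Step 1: $P_i(z)\in\mathcal R$ for all $i$ and all $z\in\mathbb C$.** Let $w\in M$. Then $L_mw\in M$ for large $m$. By (2), the image of $\sum_i\lambda_i^mP_i(m)w$ in $X/M$ is entire. Lemma 2 gives $P_i(z)w\in M$.

**Step 2: $s_i,t_i,\partial_{s_i},\partial_{t_i}\in\mathcal R$.** Drop the index $i$. Since $\tau^ys=(s-y)\tau^y$,
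$$P(y)P(z-y)=Q(y)\big(Q(z-y)-y\big)\tau^z=\alpha^2F^2\tau^z\,y^4+(\text{lower powers of }y). \tag{3}$$
Taking the coefficient of $y^4$ gives $F^2\tau^z\in\mathcal R$ for all $z$. In particular $F^2\in\mathcal R$.

The operator $F^2=(\eta-\partial_t)^2$ is a nonzero scalar plus a locally nilpotent operator. Its inverse is given on each vector by a finite geometric series, so $F^{-2}\in\mathcal R$. Therefore $\tau^z$ and $Q(z)=P(z)\tau^{-z}$ lie in $\mathcal R$ for all $z$.

Taking coefficients in $z$ gives $\partial_s,\,s,\,tF,\,F\in\mathcal R$. Finally, $\partial_t=\eta-F$ and $t=(tF)\,F\,F^{-2}$.

**Step 3: conclusion.** For each of the $2n$ variables $\xi$, Taylor's formula reads
$$w|_{\xi=0}=\sum_{j\geq 0}\frac{(-\xi)^j}{j!}\,\partial_\xi^jw. \tag{4}$$
By Step 2, $M$ is thus stable under differentiation and under evaluation at the origin. So $V_0=M\cap V$ contains all coefficients of all elements of $M$. Since $M$ is also stable under multiplication by the variables, $M=T\otimes V_0$. By (2) and Step 1, $V_0$ is a $\mathfrak g$-submodule of $V$. ∎

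**Remark.** In [LGW], the product $T$ may also have factors $\Omega(\mu,a+1)=\mathbb C[s]$, on which $L_m=\mu^mP(m)$ with $P(z)=(s+az)\tau^z$. Here $a\ne0$, and all the $\lambda$'s and $\mu$'s are nonzero and distinct. Theorem 1 holds for these products too.

Only Step 2 needs an addition. For such a factor, $s=P(0)\in\mathcal R$. If $w\in M$ has leading term $s^dw_d$ in $s$, then the coefficient of $z^{d+1}$ in $P(z)w$ is $\pm aw_d$, so $w_d\in M$. Subtracting $s^dw_d$ and repeating puts every $s$-coefficient of $w$ in $M$. Hence $\partial_s\in\mathcal R$.

## 3. Isomorphisms

In this section $V$ and $V'$ are nonzero modules, each having a locally finite $L_k$ with $k\ge1$. The next two theorems contain [HS, Theorems 4.5 and 4.6].

**Theorem 2.** *Let $T'=\bigotimes_j\Phi(\lambda'_j,\alpha'_j,h'_j)$ satisfy the same conditions as $T$. Then $T\otimes V\cong T'\otimes V'$ if and only if $V\cong V'$ and $\{(\lambda_i,\alpha_i\eta_i)\}_i=\{(\lambda'_j,\alpha'_j\eta'_j)\}_j$.*

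*Proof.* Consider one factor and put $A=tF+h(\alpha)$. This operator raises the degree in $t$ by exactly one, so the vectors $s^iA^j1$ form a basis. From $FA=(A-1)F$ we get $\alpha FA^j1=\alpha\eta(A-1)^j1$. In this basis the action depends only on $\lambda$ and $\alpha\eta$. This proves sufficiency.

Conversely, let $\psi$ be an isomorphism. Put $P_\lambda=P_i$ if $\lambda=\lambda_i$, and $P_\lambda=0$ for all other $\lambda\in\mathbb C^*$. Define $P'_\lambda$ likewise. Applying (2) and Lemma 2 to $\psi L_mw-L_m\psi w=0$ gives
$$\psi P_\lambda(z)=P'_\lambda(z)\psi. \tag{5}$$
Since $P_i(0)=s_i\ne0$, the two sets of $\lambda$'s coincide. Number them so that $\lambda_i=\lambda_i'$.

By (3), $\psi$ intertwines $\alpha_i^2F_i^2\tau_i^z$ with its primed counterpart. As in Step 2, it then does the same for $\tau_i^z$, for $Q_i(z)$, and for $\alpha_iF_i$. The only eigenvalue of $\alpha_iF_i$ is $\alpha_i\eta_i$, so $\alpha_i\eta_i=\alpha'_i\eta'_i$.

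We may now assume $T'=T$. The proof of Theorem 1 used only that the sequences $(L_mv)$ are entire, so it applies to $V\oplus V'$. Hence the graph of $\psi$ is $T\otimes\Gamma$ for a submodule $\Gamma\subseteq V\oplus V'$. Both projections of the graph are bijective, so $V\cong\Gamma\cong V'$. ∎

**Theorem 3.** *The module $X=T\otimes V$ is not isomorphic to any of the following modules.*

(a) *$\bigotimes_{j=1}^N\Omega(\mu_j,b_j)\otimes V'$, where $N\ge0$.*

(b) *The modules $A_c$ of [LZ2]. These are modules over $\mathbb C[x^{\pm1},D]$, $D=x\frac d{dx}$, with $L_m=x^m(D+mc)$.*

(c) *The modules $\mathcal N(U,\gamma)=U\otimes\mathbb C[x^{\pm1}]$ of [LLZ], with $\gamma$ a nonconstant polynomial. In these, $L_m(v\otimes1)\in v\otimes x^m\gamma(x)+U\otimes x^m$.*

*Proof.* By (3), $P_1(y)P_1(-y)w$ has degree exactly $4$ in $y$ for every nonzero $w\in X$.

(a) An isomorphism would satisfy (5), with $P'_\lambda(z)=\sum_{\mu_j=\lambda}(s_j+(b_j-1)z)\tau_j^z$. But $P'_\lambda(y)P'_\lambda(-y)(1\otimes v')$ has degree at most $2$ for every $v'\in V'$.

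(b) On $A_c$ we have $L_lL_m=x^{l+m}(D+m+lc)(D+mc)$, and hence
$$\sum_{j=0}^3(-1)^j\binom3jL_{l+j}L_{m-j}=0.$$
Suppose this holds on $X$. Applying (2) and Lemma 2, first in $l$ and then in $m$, gives $\sum_j(-1)^j\binom3jP_1(y+j)P_1(z-j)=0$. At $z=-y$ this says that the third difference of a polynomial of degree $4$ vanishes identically, which is impossible.

(c) For $v\neq0$, the vectors $L_m(v\otimes1)$, $m\ge0$, have distinct degrees and so are independent. For $w\in X$, the vectors $L_mw$, $m\geq0$, span a finite-dimensional space by (2) and Lemma 1. ∎

## Appendix. A single module

Han and Su also study $\mathbb C[s,t]$ over the Lie algebra $W(0,b)$. It is spanned by the $L_m$ (with $C=0$) and commuting elements $W_m$, with $[L_m,W_n]=(n+bm)W_{m+n}$. In each of their modules, $W_0=t$ and
$$L_m=\lambda^mP(m),\qquad P(z)=(s+zA+z^2B)\tau^z.$$
Put $u=t-\delta_{b,1}\alpha$ for the modules $\Phi$, and $u=t$ for the modules $\Theta$. The data are as follows.

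| Module | $A$ | $B$ | $W_m$ for $m\ne0$ |
|---|---|---|---|
| $\Phi$ with $b=-1$, $\alpha\ne0$ | $tF+h(\alpha)$ | $-\alpha F$ | $\lambda^m(t-m\alpha)\tau^m$ |
| every other $\Phi$ | $h-\delta_{b,1}\alpha g+bu\partial_t$ | $0$ | $\lambda^mu\tau^m$ |
| $\Theta$ (with $b=1$) | $h$ | $0$ | $0$ |

By Lemma 2, every $\mathrm{Vir}$-submodule is stable under all $P(z)$.

**Proposition 4** ([HS, Theorem 3.2]; [CG] for $b=-1$). *A module in the table is irreducible over $\mathrm{Vir}$ if and only if it is in the first row and $\deg h=1$.*

*Proof.* Sufficiency is part of Theorem 1. In the last two rows, $u\,\mathbb C[s,t]$ is a proper submodule. In the first row, $\mathbb C[s]$ is a submodule if $h$ is constant. If $\deg h\ge2$, then $F\,\mathbb C[s,t]$ is a submodule because $AF=F(A+1)$. It is nonzero and proper because $F$ raises the degree in $t$. ∎

**Proposition 5** ([HS, Theorem 3.5]). *All $\mathrm{Vir}$-submodules of a module in the table are finitely generated if and only if $h$ is nonconstant.*

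*Proof.* If $h$ is constant, no $L_m$ raises the degree in $t$, so the whole module is not finitely generated.

Let $d=\deg h\ge1$. Order monomials first by degree in $t$, then by degree in $s$. Every submodule $M$ is stable under $P(0)=s$ and $\frac{dP}{dz}(0)=A-s\partial_s$. These operators multiply leading monomials by $s$ and by $t^d$. So the leading monomials of $M$ span a submodule of the Noetherian $\mathbb C[s,t^d]$-module $\mathbb C[s,t]$. Choose finitely many elements of $M$ whose leading monomials generate it. Cancelling leading terms shows that they generate $M$. ∎

**Proposition 6.** *In the first row, $\Phi$ is irreducible over $W(0,-1)$. In the other rows, the nonzero $W(0,b)$-submodules are the following ideals of $\mathbb C[s,t]$, where $p,q\in\mathbb C[t]$ and $q\neq0$:*

* *for $\Phi$, the ideals $(q)$ with $q\mid Aq$ and the ideals $(uq,sq)$ with $uq\mid Aq$;*
* *for $\Theta$, the ideals $(p,sq)$ with $q\mid p\mid hq$.*

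*Proof.* The table shows that these ideals are submodules. Conversely, a nonzero submodule $I$ is an ideal, since $L_0=s$ and $W_0=t$. Write its elements as $f=\sum_{i\le d}s^if_i(t)$.

*The modules $\Phi$.* By Lemma 2, $I$ is stable under all $(t-z\alpha)\tau^z$ in the first row, and under all $u\tau^z$ in the second. Taking top coefficients in $z$ shows that $I\cap\mathbb C[t]$ has a nonzero generator $p$. From $P(z)p\in I$ we get $p\mid Ap$ and $p\mid Bp$. In the first row this gives $p\mid\partial_tp$, so $I=(1)$.

In the second row, all $u\partial_s^jf$ lie in $I$, so (4) gives $p\mid uf_i$ for all $i$. If $u\nmid p$, then $I=(p)$. Otherwise write $p=uq$. Then $(uq)\subseteq I\subsetneq(q)$, and $q\mid Aq$ because $A(uq)=u(A+b)q$.

On $(q)/(uq)\cong\mathbb C[s]$, the operator $P(z)$ acts as $(s+az)\tau^z$, where $a=(Aq/q)|_{u=0}$. If $I\neq(p)$, the image of $I$ is generated by a monic nonconstant polynomial $\rho(s)$. Each root $s_0$ of $\rho$ satisfies $(s_0+az)\rho(s_0-z)=0$ for all $z$, so $s_0=a=0$. Thus $\rho=s^j$, and $s^j\mid s(s-1)^j$ forces $j=1$. Hence $I=(uq,sq)$ and $uq\mid Aq$.

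*The modules $\Theta$.* Here we follow the argument of [HS]. For $d\ge1$, the coefficients of $z^{d+1}$ and $z^d$ in $P(z)f$ give $hf_d\in I$ and $e:=sf_d-hf_{d-1}\in I$. The same computation for $e$ gives $sf_d+h^2f_{d-1}\in I$. Since $h^2f_{d-1}=shf_d-he\in I$, we obtain $sf_d\in I$.

Subtracting $s^df_d$ and repeating shows that $I=(p,sq)$, where $p$ generates $I\cap\mathbb C[t]$ and $q$ generates $\{f\in\mathbb C[t]:sf\in I\}$. Finally, $sp\in I$ and $hq\in I$ give $q\mid p\mid hq$. ∎

For $\Phi$ with $b=0$, the condition $q\mid Aq$ is automatic, and $uq\mid Aq$ means $h(0)=0$. For $b\ne0$, the condition $q\mid Aq$ means that $q$ is a scalar multiple of some $u^j$. The ideal $(u^{j+1},su^j)$ is then also a submodule exactly when $(A1)|_{u=0}+bj=0$. This exceptional submodule should be added to the lists in [HS, Theorems 2.9 and 2.10(2)]. An example is the ideal $(s,t)$ for $b=2$ and $h=0$.
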